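\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ol}{\otimes^{\mathbf L}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\DD}{\mathsf D}
\newcommand{\tC}{\widetilde C}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\edim}{edim}
\begin{document}
\title{Functions and cohomology on the maximal \'etale locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the \'etale locus of a generically \'etale morphism from a normal scheme to a regular scheme, excellent or not, is the relative spectrum of the algebra generated by the inverse different. Over a singular base, we bound its cohomological dimension after arbitrary base change, sharply, in terms of the embedding codimension.
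\end{abstract}
\maketitle

\section{Introduction}
Let $f\colon X\to Y$ be a morphism locally of finite type between locally Noetherian schemes, and let $j\colon V\to X$ be the largest open subscheme on which $f$ is \'etale. For $X$ normal and $Y$ regular, purity of the ramification locus says that $X\setminus V$ has no component of codimension greater than one \cite[0EA4]{sp}. The following stronger statement was suggested in \cite[21.12.14]{EGA}. It is proved in \cite[0ECD]{sp} in equal characteristic, and by Zelich \cite{Zel} in general.

\begin{theorem}[Affineness over an excellent regular base]\label{old}
If $X$ is normal and $Y$ is regular and excellent, then $j$ is affine.
\end{theorem}

Both proofs proceed by showing that cohomology vanishes. Our first result removes excellence and identifies the functions that make $V$ affine. When $Y$ is regular and $V$ is dense, the relative dualizing sheaf $\omega_f$ is a subsheaf of $j_*\cO_V$. For normal $X$ it consists of the functions with poles bounded by the ramification divisor, and for finite $f$ it is the inverse different.

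\begin{theorem}[Functions on the \'etale locus]\label{A}
Suppose that $Y$ is regular, $X$ satisfies $(S_2)$, and $V$ is dense. Then
\[1\in\m_{f(x)}\cdot\omega_{f,x}^2\qquad\text{for every }x\in X\setminus V,\]
the products being taken in $j_*\cO_V$. Consequently $j$ is affine, and $\omega_f$ generates $j_*\cO_V$ as an $\cO_X$-algebra.
\end{theorem}

For normal $X$, density is no restriction, as the components missing $V$ can be discarded. The exponent $2$ is optimal. One may view the theorem as a local counterpart of Ein's theorem on the ampleness of the ramification divisor of a smooth cover of projective space \cite{Ein}.

Over a singular base $j$ need not be affine. Our second result measures the failure.

\begin{theorem}[Cohomology of the \'etale locus]\label{B}
Suppose that $X$, $Y$ and the formal fibres of the local rings of $Y$ satisfy $(S_2)$, and that $\edim\cO_{Y,y}-\dim\cO_{Y,y}\le c$ for all $y\in Y$. Let $T\to X$ be any morphism from a Noetherian affine scheme of dimension at most $t$, and let $\mathcal F$ be quasi-coherent on $U=T\times_XV$.
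\begin{enumerate}
\item[(i)] We have $H^i(U,\mathcal F)=0$ for $i>\frac{c}{c+1}t$.
\item[(ii)] If the preimage in $T$ of the non-regular locus of $Y$ has dimension at most $b$, where $b\ge0$, then $H^i(U,\mathcal F)=0$ for $i>c+\frac{c}{c+1}b$.
\item[(iii)] Every irreducible component of $T\setminus U$ has codimension at most $c+1$.
\end{enumerate}
\end{theorem}

The condition on formal fibres holds if $Y$ is excellent or Cohen--Macaulay, so the case $c=0$ again contains Theorem~\ref{old}. The bound in (i) is attained for all $c$ and $t$ (Remark~\ref{sharp}). For finite $f$ and $T=X$, codimension bounds of the kind in (iii) are due to Faltings \cite{Fa79} and Cutkosky \cite{Cut}. K\"allstr\"om \cite{Kal} gives bounds for non-finite maps in terms of modules of differentials.

The two theorems are proved independently, from the local statements in Theorems~\ref{locA} and~\ref{locB}. From \cite{Zel} we take the idea of splitting $V$ over an absolute integral closure and applying Bhatt's theorem \cite{Bha}. Using resolutions as a substitute in characteristic zero goes back to Roberts \cite{Rob}. The induction on supports and the reduction to the diagonal in Theorem~\ref{B} follow Faltings \cite[Satz 1]{Fa80}, with the use of Hartshorne--Lichtenbaum vanishing added by Huneke and Lyubeznik \cite{HL}. Batavia \cite{Bat} extended Faltings' argument to unramified regular rings. To allow ramification, we lift one factor of the product to Fontaine's ring $A_{\inf}$.

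\section{Preliminaries}
Complexes are indexed cohomologically. The dimension of a module is that of its support. For a domain $D$ we write $K(D)$ for its fraction field and $D^+$ for its absolute integral closure. By (HL) we mean Hartshorne--Lichtenbaum vanishing \cite[0EB7]{sp}: if $D$ is a complete Noetherian local ring with irreducible spectrum and $\dim D/I\ge1$, then $H^i_I=0$ on $D$-modules for $i\ge\dim D$.

Suppose that $Y$ is regular, $X$ is reduced and $V$ is dense. Locally $f^!\cO_Y$ is a dualizing complex lying in $\DD^{\ge0}$, and $\omega_f=\mathcal H^0(f^!\cO_Y)$ is torsion-free. The trace form identifies $\omega_f|_V$ with $\cO_V$. The resulting inclusion $\omega_f\subset j_*\cO_V$ commutes with flat base change.

\begin{definition}
A scheme over a Noetherian local ring $A$ has a \emph{section in codimension $1$} if it has a section over an open subset of $\spec A$ containing all primes of height at most $1$.
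\end{definition}

The hypothesis on $X$ enters through the next lemma.

\begin{lemma}\label{nosection}
Suppose that $X$ and $Y$ satisfy $(S_2)$. Let $x\in X\setminus V$ and $y=f(x)$. After replacing $X$ and $Y$ by affine neighbourhoods of these points, the following holds. For every flat local map $\cO_{Y,y}\to A$ of Noetherian local rings with $(S_2)$ fibres, $A$ and $X_A$ satisfy $(S_2)$, and $V_A$ has no section in codimension $1$.
\end{lemma}
\begin{proof}
For affine $X$ and $Y$, the fibre $V_y$ is a finite set of closed points of $X_y$. Shrink $X$ to make it empty. The property $(S_2)$ ascends by \cite[6.4.2, 6.7.1]{EGA}, and $V_A$ is the \'etale locus of $X_A$ by flatness.

A section of $V_A$ in codimension $1$ extends to a section of $X_A$, since $A$ is $(S_2)$ and $X_A$ is affine. Let $Z$ be its image, with ideal $\mathcal J$. The section is an open immersion exactly off $Z\cap\Supp\mathcal J$, so this set has codimension at least $2$ in $Z$. At a generic point $z$ of this set, $\cO_{X_A,z}$ has depth at least $2$, so its punctured spectrum is connected \cite{Har}. That spectrum is the disjoint union of the traces of $Z$ and $\Supp\mathcal J$. Hence $\mathcal J_z$ has finite length and is therefore zero, a contradiction. Thus the section is an open immersion and lands in $V_A$. But the closed fibre of $V_A$ is empty.
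\end{proof}

For a Noetherian domain $D$, put $\cC_D=\varinjlim_ZR\Gamma(Z,\cO_Z)$. Here $Z$ runs through the projective alterations of $\spec D$, with $K(Z)$ embedded in a fixed algebraic closure of $K(D)$. We use the following known results.

\begin{theorem}\label{CM}
Let $(D,\m)$ be a complete Noetherian local domain.
\begin{enumerate}
\item[(i)] We have $H^i_\m(\cC_D)=0$ for $i<\dim D$.
\item[(ii)] In residue characteristic $p>0$, the $\m$-adic completion of $D^+$ is perfectoid, and every system of parameters of $D$ is a regular sequence on it.
\end{enumerate}
\end{theorem}

In residue characteristic $p$, the vanishing in (i) holds for each $R\Gamma(Z^+,\cO)$ by \cite{Bha} and \cite[\S3]{BMP}. In characteristic zero it holds for each regular $Z$ by \cite[Theorem B*]{Mur}, and these are cofinal by Hironaka's theorem. Part (ii) follows from \cite{HH92,Bha}, together with \cite[8.5.3]{BH} and \cite[2.1.11]{CS}.

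\section{Regular base}
In this section $(A,\m,k)$ is a complete regular local ring with $k$ algebraically closed, and $K=K(A)$.

\begin{theorem}\label{locA}
Let $X$ be a reduced affine scheme of finite type over $A$. If its \'etale locus $V$ is dense and has no section in codimension $1$, then $1\in\m\cdot\Gamma(X,\omega_f)^2$.
\end{theorem}

We will show that the idempotents separating the sheets of $V$ have coefficients in $\omega_f$, and then reduce them modulo $\m$. A hat denotes derived $\m$-adic completion.

\begin{lemma}\label{amp}
If $\p\subset A$ is a prime of height $h$ and $N$ is a finite $A$-module, then $N\ol_A\widehat\cC_{A/\p}\in\DD^{\ge-h}$.
\end{lemma}
\begin{proof}
If $N$ has finite length, the complex is $N\ol R\Gamma_\m\cC_{A/\p}$. The claim then follows from Theorem~\ref{CM}(i), as $N$ has projective dimension at most $\dim A$. In general the complex is $R\lim_t(N/\m^tN\ol\cC_{A/\p})$, by Artin--Rees.
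\end{proof}

Put $\Phi(N)=H^0(N\ol\widehat\cC_A)$. By the lemma $\Phi$ is left exact, so it preserves torsion-freeness. Cup product gives pairings $\Phi(N)\otimes\Phi(N')\to\Phi(N\otimes N')$, which are compatible with the natural maps
\[N\otimes_AA^+\longrightarrow\Phi(N)\xrightarrow{\ \epsilon\ }N/\m N.\]
Here $\epsilon$ is reduction modulo $\m$ followed by evaluation at a $k$-point of each $Z$. The closed fibre of $Z$ is proper, and it is connected because $A$ is henselian. So the choice of point is immaterial, and $\epsilon$ is invariant under $\operatorname{Aut}(\bar K/K)$.

\begin{proof}[Proof of Theorem~\ref{locA}]
Let $\bar f\colon\bar X\to\spec A$ be a projective closure of $X$, and let $\mathcal I$ be the ideal of $\bar X\setminus X$. The generic fibre of $\bar X$ is $\spec L$ for a finite \'etale $K$-algebra $L$. Put $M=R\Gamma(\bar X,\mathcal I)$, a perfect complex. By Grothendieck duality, its dual $M^*=R\Hom(\mathcal I,\bar f^!A)$ lies in $\DD^{\ge0}$, and
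\[\omega_0:=H^0(M^*)=\Hom(\mathcal I,\omega_{\bar f})\subset\Gamma(X,\omega_f)\subset L.\]
Lemma~\ref{amp}, applied to the higher cohomology modules of $M^*$, shows that
\begin{equation}\label{inj}
H^0(\omega_0\ol\widehat\cC_{A/\p})\longrightarrow H^0(M^*\ol\widehat\cC_{A/\p})
\end{equation}
is bijective for $\p=0$ and injective for $\p$ of height one.

Each $K$-algebra map $\sigma\colon L\to\bar K$ defines morphisms $Z\to\bar X$ for all large alterations $Z$, and hence a map $\phi_\sigma\colon M\to R\Gamma(\bar X,\cO)\to\cC_A$. By \eqref{inj}, $\phi_\sigma$ determines an element $e_\sigma\in\Phi(\omega_0)$. Let $N=A+\omega_0^2\subset L$. We claim that in $\Phi(N)$,
\begin{equation}\label{idem}
e_\sigma e_\tau=0\quad(\sigma\ne\tau),\qquad\sum_\sigma e_\sigma^2=1.
\end{equation}
Indeed, over $K$ the trace form identifies $\phi_\sigma$ with the primitive idempotent of $L\otimes_K\bar K$ attached to $\sigma$. So for some $0\ne a\in A$, the elements $ae_\sigma$ come from elements $b_\sigma\in\omega_0\otimes A^+$ satisfying $b_\sigma b_\tau=0$ and $\sum b_\sigma^2=a^2$ in $N\otimes A^+$. Since $\Phi(N)$ is torsion-free, \eqref{idem} follows.

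Put $\bar e_\sigma=\epsilon(e_\sigma)$. We show that for each $\sigma$, either $\bar e_\sigma=0$, or $\bar e_\sigma=\bar e_\tau$ for some $\tau\ne\sigma$. If $\sigma(L)\ne K$, we take for $\tau$ another Galois conjugate of $\sigma$.

Otherwise $\sigma$ is a rational section of $V$. By hypothesis there is a prime $\p$ of height one such that the extension $\spec A_\p\to\bar X$ of $\sigma$ sends the closed point to a point $z\notin V$. Choose a valuation $w$ of $\bar K$ extending that of $A_\p$. For each $Z$, the closure $Z_w$ of the centre of $w$ is an alteration of $\spec A/\p$. Restriction to the $Z_w$ gives a map $\cC_A\to\cC_{A/\p}$, and $\epsilon$ factors through $H^0(\omega_0\ol\widehat\cC_{A/\p})$.

If $z\notin X$, then $\mathcal I$ maps to zero in $\cO_{Z_w}$. So $\phi_\sigma$ becomes zero in $\cC_{A/\p}$, and \eqref{inj} gives $\bar e_\sigma=0$.

If $z\in X$, the image of $\spec A_\p$ is an irreducible component of the reduced scheme $X_{A_\p}$. As $f$ is not \'etale at $z$, a second component passes through $z$. Choose a valuation of its function field centred at $z$. It extends that of $A_\p$, so it is induced by $w$ along some $\tau\colon L\to\bar K$, and $\tau\ne\sigma$. Since $\kappa(z)=\kappa(\p)$, the two $A$-morphisms $Z_w\to\bar X$ given by $\sigma$ and $\tau$ coincide. Now \eqref{inj} gives $\bar e_\sigma=\bar e_\tau$.

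In every case \eqref{idem} gives $\bar e_\sigma^2=0$ in $N/\m N$. Summing over $\sigma$, we get $1\in\m N=\m+\m\omega_0^2$, and hence $1\in\m\omega_0^2$.
\end{proof}

\section{Singular base}
Now let $(P,\m,k)$ be a complete regular local ring of dimension $n$ with $k$ algebraically closed. Let $A$ be a quotient of dimension $d=n-c$ satisfying $(S_2)$. It is equidimensional and connected in codimension one \cite{Har}.

\begin{theorem}\label{locB}
Let $V\to\spec A$ be separated, \'etale and of finite type. Let $R$ be a quotient domain of $A$, and let $U\subset\spec R$ be an open subset with an $A$-morphism to $V$. Suppose that the largest $q$ with $H^q(\cO_U)\ne0$ is positive, and that
\begin{equation}\label{supp}
\dim H^{q-s}(\cO_U)\le s\qquad(0\le s\le c).
\end{equation}
Then $V$ has a section in codimension $1$.
\end{theorem}

We will distribute $H^q(\cO_U)$ among the sheets of $V$ and follow one nonzero part across $\spec A$. This requires a reduction to the diagonal.

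\subsection*{Test algebras}
If $P$ contains a field, let $\Lambda=k$ be a coefficient field. Otherwise let $\Lambda=W(k)$. Put $\delta=\dim\Lambda$, and write $(-)^\vee$ for $\Hom_\Lambda(-,k)$ or $\Hom_\Lambda(-,\Lambda[1/p]/\Lambda)$ respectively. A regular system of parameters gives $P=Q/(\xi)$ with $Q=\Lambda[[x_1,\dots,x_n]]$. Here $\xi=0$ if $\delta=0$, and $\xi\equiv p\bmod(x)$ if $\delta=1$. Let $\n$ be the maximal ideal of $Q$.

Below, $Z$ and $Z_i$ denote quotients of $A$ by minimal primes, and $D$ denotes a quotient by a prime of height one. A \emph{test algebra} $C$ is either some $Z^+$, or a fibre product $Z_1^+\times_{D^+}Z_2^+$ along surjections of $A$-algebras. We attach to $C$ an augmented $\Lambda$-algebra $\tC\to\Lambda$ with a surjection $\theta$ onto an $A$-algebra $\bar C$. We also choose a lift $\iota\colon Q\to\tC$ of $Q\to\bar C$ such that $\ker\theta=\iota(\xi)\tC$.

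Suppose $\delta=0$. Then $C$ is a filtered union of finite local $(S_2)$ $A$-algebras of dimension $d$. For $Z^+$, take the finite normal subalgebras. For a fibre product, take $C_1\times_{D^+}C_2$ with $C_i\subset Z_i^+$ finite and normal. This is $(S_2)$ because its cokernel in $C_1\times C_2$ is a torsion-free $D$-module. We let $\tC=\bar C$ be any sufficiently large member of the union.

Suppose $\delta=1$. For $C=Z^+$, let $\bar C$ be the $\m$-adic completion of $C$, and let $\tC=W(\bar C^\flat)$ with Fontaine's map $\theta$. The map $\bar C\to k$ induces the augmentation. By Theorem~\ref{CM}(ii) and \cite[\S3]{BMS}, $\tC$ is complete along $\ker\theta$, which is generated by a nonzerodivisor with augmentation in $p\Lambda^\times$. As $\tC$ is local,
\begin{equation}\label{gen}
\text{every element of $\ker\theta$ with augmentation in $p\Lambda^\times$ generates $\ker\theta$.}
\end{equation}
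Up to radical, $\theta^{-1}(\m\bar C)$ is generated by a regular sequence of length $d+1$. The ring $\tC$ is derived complete, hence complete, along this ideal. So we may define $\iota$ by lifting the $x_i$ to the augmentation ideal, and \eqref{gen} applies to $\iota(\xi)$.

The same construction for $D^+$ gives $\tC_D$. For a fibre product, put $\tC=\tC_1\times_{\tC_D}\tC_2$, and define $\bar C$ likewise. The maps $\tC_i\to\tC_D$ are surjective, and by \eqref{gen} they are surjective on the kernels of $\theta$. So a choice of $\iota$ for $D^+$ lifts to both factors. The exact sequence
\begin{equation}\label{glue}
0\to\tC\to\tC_1\times\tC_2\to\tC_D\to0
\end{equation}
shows that $\ker\theta=\iota(\xi)\tC$, and that $R\Gamma_\n\tC$ is again concentrated in degree $d+1$.

In all cases $\n\tC=\theta^{-1}(\m\bar C)$ is independent of $\iota$. Put $H=H^{d+\delta}_\n(\tC)$ and $\Omega=H^\vee$. Evaluation gives a natural isomorphism
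\begin{equation}\label{dual}
H^{d+\delta}_\n(\Omega)=H\otimes_{\tC}\Omega\simeq\varinjlim_t(\tC/\n^t\tC)^\vee.
\end{equation}
For $\delta=0$, this is dual to the fact that a complete local $(S_2)$ ring is the endomorphism ring of its canonical module \cite{HH94}. For $\delta=1$, let $y$ consist of $\xi$ and lifts of parameters of $A$. The Koszul cochain complex of $y^t$ on $H$ is quasi-isomorphic to the Koszul chain complex on $\tC$. The first lies in $\DD^{\ge0}$ and the second in $\DD^{\le0}$, so both equal $\tC/(y^t)$. Dualizing and taking the colimit gives \eqref{dual}, and shows that $\Omega$ has no other local cohomology.

\subsection*{Reduction to the diagonal}
Make $S=\tC[[X_1,\dots,X_n]]$ a $Q$-algebra by $x_i\mapsto X_i$. Let $\mathfrak a$ be the kernel of the map $S\to\bar C$ given by $\theta$ and $X_i\mapsto x_i$. For $M\in\DD(P)$, define
\[\Psi_C(M)=R\Gamma_{\mathfrak a}(M\ol_QS\ol_{\tC}\Omega)[d]\in\DD(S).\]
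This does not involve $\iota$. To compute it, put $u_i=X_i-x_i\in\Lambda[[X,x]]$ and
\[M\star M'=R\Gamma_{(u)}\bigl(M\ol_Q\Lambda[[X,x]]\ol_QM'\bigr)\qquad(M,M'\in\DD(Q)),\]
where $X$ acts on $M$ and $x$ acts on $M'$. Since $g(X)-g(x)\in(u)$ for $g\in Q$, localization and local cohomology can be moved from one argument of $\star$ to the other. Through $\iota$ we have $S=\tC[[u]]$ and $\mathfrak a=(\xi(X),u)$. Therefore
\begin{equation}\label{star}
\Psi_C(M)\simeq(M\star\Omega)[d].
\end{equation}

Let $C\to C'$ be an automorphism of $Z^+$ over $A$, or a projection from a fibre product. It induces $\tC\to\tC'$ and $\Omega'\to\Omega$. By \eqref{star}, we may compute $\Psi_{C'}$ from $S$ and the $\tC$-module $\Omega'$. We thus obtain a natural $S$-linear map $\Psi_{C'}\to\Psi_C$. The same applies to enlarging $\tC$ when $\delta=0$.

\begin{lemma}\label{psi}
Let $M$ be a $P$-module of dimension at most $e$.
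\begin{enumerate}
\item[(i)] We have $\Psi_C(M)\in\DD^{\le\min(c,e)}$.
\item[(ii)] If $e=0$, then $H^0\Psi_C(M)$ is, naturally in $M$ and $C$, the module of $\Lambda$-linear maps $\tC\to M$ that have image of finite length and kill a power of $\n\tC$.
\item[(iii)] If $C=Z^+$, $M$ is supported on $\spec Z$, and $e\ge1$, then $\Psi_C(M)\in\DD^{\le e-1}$.
\end{enumerate}
\end{lemma}

Part (iii) needs a tilted form of (HL). Write $\Omega_p$ for the cone of $p\colon\Omega\to\Omega$.

\begin{lemma}\label{tilt}
Let $C=Z^+$ with $Z$ of mixed characteristic, and let $\rr\ni p$ be a prime of $Z$ with $\dim Z/\rr=1$. Viewing $\rr$ as a prime of $Q$, we have $R\Gamma_\rr\Omega_p\in\DD^{\le d-1}$.
\end{lemma}
\begin{proof}
Choose part of a system of parameters $y=(y_1,\dots,y_{d-1})$ in $\rr$, with $y_1=p$. Choose $g\in\rr$ outside the other minimal primes of $(y)$, and a nonunit $g'\notin\rr$ inside all of them. Passing to powers, assume $gg'\in(y)$. Then $\sqrt{(y,g)}=\rr$, and $(y,g+g'^\ell)$ is a system of parameters for each $\ell\ge1$.

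By (HL), there are $s\ge1$ and $r\in Z$ with $\mu g^s\equiv rg^{s+1}$ modulo $I=(y_1^{s+1},\dots,y_{d-1}^{s+1})$, where $\mu=(y_1\cdots y_{d-1})^s$. Fix $\ell$ with $(y)^\ell\subset I$. Suppose that $a\in\bar C$ and $g'a\in(y)\bar C$. In $\bar C/I\bar C$, the nonzerodivisor $v=g+g'^\ell$ acts on multiples of $a^\ell$ as $g$ does. Hence $v^s(\mu-rv)a^\ell=0$ there, and so $\mu a^\ell\in(I,v)\bar C$. As $(y,v)$ is a regular sequence on $\bar C$, we get $a^\ell\in(y,v)\bar C\subset\m\bar C$.

Let $B=\tC/p$, a perfect ring, and let $z_1\in B$ be the image of $\xi$. Then $B/z_1=\bar C/p$. Lift $y_2,\dots,y_{d-1},g,g'$ to elements $z_2,\dots,z_{d-1},g,g'$ of $B$, and put $w=g+g'$. Then $(z,w)$ is a regular sequence on $B$, and $gg'\in(z)$. By the previous paragraph, there is a power $\lambda>1$ of $p$ such that $g'a\in(z)$ implies $a^\lambda\in(z,w)$, for all $a\in B$. Let $t$ be a power of $p$ and let $t'=\lambda t$. Taking $a=b^{1/t'}$ gives
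\begin{equation}\label{chev}
g'^{\,t'}b\in(z^{t'})\ \Longrightarrow\ b\in(z^t,w^t),
\end{equation}
where $z^t=(z_1^t,\dots,z_{d-1}^t)$.

The cohomology modules of $\Omega_p$ are $B$-modules, and $\rr B$ has the same radical as $(z,g)$. So it suffices to show that $H^d_{(z,g)}(\Omega/p\Omega)=0$. Now $\Omega/p\Omega=N^\vee$, where $N=H[p]=H^d_{(z,w)}(B)$. Hence this module is $\varinjlim_tN[z^t,g^t]^\vee$. It suffices to show that $(z_1\cdots z_{d-1}g)^{t'-t}$ kills $N[z^{t'},g^{t'}]$.

Put $B_t=B/(z^t)$, so that $N[z^t]=B_t[1/w]/B_t$. Let $\alpha\in B_{t'}[1/w]$ satisfy $b:=g^{t'}\alpha\in B_{t'}$. We must show that the image of $g^{t'-t}\alpha$ in $B_t[1/w]$ lies in $B_t$. Since $w^t=g^t+g'^{\,t}$ and $g^tg'^{\,t}=0$ in $B_t$, this image is $b/w^t$. As $g'^{\,t'}b=0$ in $B_{t'}$, we conclude by \eqref{chev}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{psi}]
(i): The bound $c$ holds because $(u)$ has $n$ generators. For the bound $e$, we first show that for every prime $\q\ni\xi$ of $Q$,
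\begin{equation}\label{fibre}
\kappa(\q)\star\Omega\in\DD^{\le d}.
\end{equation}
For a second prime $\q'$, the ring $Q/\q\,\widehat\otimes_\Lambda\,Q/\q'$ has dimension at most $\dim Q/\q+\dim Q/\q'$. The inequality is strict if $\delta=1$ and $p\notin\q$. Localize at $(\q,u)$ and apply Grothendieck vanishing. By prime filtrations and colimits, we get $\kappa(\q)\star M'\in\DD^{\le\dim M'}$ for every $Q$-module $M'$, with a bound one lower in the strict case. This proves \eqref{fibre} for $\delta=0$.

Let $\delta=1$ and $C=Z^+$. We may replace $\Omega$ by $R\Gamma_\xi\Omega$, which lies in $\DD^{\le1}$ and is supported on $\spec Z$. This settles the case $p\notin\q$. If $p$ kills a module $M$, then $H^i(M\star\Omega)$ injects into $H^i(M\star\Omega_p)$. So for $p\in\q$ we may use $\Omega_p$ instead. If $p=0$ in $Z$, then $\Omega_p\in\DD^{\le0}$ is supported on $\spec Z$. Otherwise $R\Gamma_\xi\Omega_p\in\DD^{\le1}$ is supported on $\spec Z/p$. Either way \eqref{fibre} follows. The same argument applies to $\Omega_D=H^d_\n(\tC_D)^\vee$. For a fibre product, \eqref{glue} makes $\Omega$ an extension of $\Omega_D$ by $\Omega_1\oplus\Omega_2$. So \eqref{fibre} holds in general.

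Now reduce to $M=Q/\q$, and induct on $e$ using
\begin{equation}\label{cousin}
0\to M\to\kappa(\q)\to M''\to0,\qquad\dim M''\le e-1.
\end{equation}

(ii): By colimits we may assume that $M$ has finite length. Then $M\otimes_QS=M\otimes_\Lambda\tC$, so $\Psi_C(M)=M\ol_\Lambda R\Gamma_\n\Omega[d]$. Its $H^0$ is $\operatorname{Tor}^\Lambda_\delta(M,H^{d+\delta}_\n(\Omega))$. By \eqref{dual}, this is $\varinjlim_t\Hom_\Lambda(\tC/\n^t\tC,M)$.

(iii): By (i), \eqref{fibre} and \eqref{cousin}, it suffices to prove that $M\star\Omega\in\DD^{\le d}$ for $M=Z/\rr$ a domain of dimension one.

Suppose first that $\delta=0$ or $p\in\rr$, and put $\Omega'=\Omega$ or $\Omega'=\Omega_p$ respectively. The ring $M\widehat\otimes_kM$ has dimension two and irreducible spectrum, since it has a finite extension isomorphic to $k[[z,z']]$. By (HL), $M\star M'\in\DD^{\le1}$ for every module $M'$ supported on $V(\rr)$. Moreover $R\Gamma_\rr\Omega'\in\DD^{\le d-1}$. This is (HL) if $Z$ contains a field, and Lemma~\ref{tilt} otherwise. Hence $M\star\Omega'=M\star R\Gamma_\rr\Omega'\in\DD^{\le d}$, as required.

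Now let $\delta=1$ and $p\notin\rr$. The normalization $O$ of $M$ embeds in $M$ as a module, with cokernel of finite length. So we may replace $M$ by $O$. We have $O\star\Omega=R\Gamma_{\mathfrak b}(O\otimes_\Lambda\Omega)$, where $\mathfrak b=\ker(O\otimes_\Lambda Q\to O)$. Choose a quotient $Z'$ of $O\otimes_\Lambda Z$ by a minimal prime contained in the kernel of $O\otimes_\Lambda Z\to O$, and embed $Z'$ in $Z^+$ over $Z$. Let $\varpi$ be a uniformizer of $O$, and lift its image in $\bar C$ to an element $\tilde\varpi$ of the augmentation ideal of $\tC$. Put $\zeta=\varpi\otimes1-1\otimes\tilde\varpi$. The minimal polynomial of $\varpi$ is Eisenstein, so \eqref{gen} gives $(O\otimes_\Lambda\tC)/\zeta=\bar C$. Consider the triangle
\[R\Gamma_{\mathfrak b}R\Gamma_\zeta(O\otimes_\Lambda\Omega)\to O\star\Omega\to(O\star\Omega)[1/\zeta].\]
The complex $R\Gamma_\zeta(O\otimes_\Lambda\Omega)\in\DD^{\le1}$ is supported on $\spec Z'$. So the first term lies in $\DD^{\le d}$, by (HL) for $Z'$. The ring $(O\otimes_\Lambda\tC)/(\mathfrak b,p)$ has only one prime, so $\zeta$ is nilpotent in it. Thus $p$ acts invertibly on the third term, which is therefore a localization of $\kappa(\rr)\star\Omega$. It lies in $\DD^{\le d}$ by \eqref{fibre}.
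\end{proof}

\begin{proof}[Proof of Theorem~\ref{locB}]
Put $G=R\Gamma(\cO_U)$, $G'=\tau^{\ge q-c}G$, $N=H^q(G)$ and $N'=H^q_\m(G')$. By \eqref{supp}, both $R\Gamma_\m G'$ and $R\Gamma_\m\tau^{<q}G'$ lie in $\DD^{\le q}$. So the natural map $\pi\colon N'\to N$ is surjective. By Lemma~\ref{psi}(i), $H^q\Psi_C(G)=H^q\Psi_C(G')$. The maps $R\Gamma_\m G'\to G'\to N[-q]$ therefore give a factorization of $\pi$:
\begin{equation}\label{chain}
N'\to H^0\Psi_C(N')\to H^q\Psi_C(G)\to H^0\Psi_C(N)\to N.
\end{equation}
In terms of Lemma~\ref{psi}(ii), the first arrow is induced by the augmentation, and the last is evaluation at $1$.

Let $U'\subset\spec S$ be the preimage of an open subset of $\spec Q$ whose trace on $\spec R$ is $U$. Then $\Psi_C(G)=R\Gamma(U',\Psi_C(R))$, and on $U'$ the complex $\Psi_C(R)$ is supported on the closed subset $U_{\bar C}$. An open and closed subset $E\subset V_C$ determines one of $U_{\bar C}$, by pullback along $U\to V$. (If $\delta=0$, first descend $E$ to a large $\tC$.) So $E$ defines an $S$-linear projector on $H^q\Psi_C(G)$. Inserting it in the middle of \eqref{chain} gives a map $\pi_E\colon N'\to N$.

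The maps $\Psi_{C'}\to\Psi_C$ commute with \eqref{chain} and with decomposition by supports. Hence $\pi_E$ does not depend on the choice of $\tC$, and
\begin{equation}\label{nat}
\pi_E=\pi_{E'}\quad\text{if $E'$ is the pullback of $E$ along $C\to C'$.}
\end{equation}

By \cite[09Z9]{sp}, $V_{Z^+}$ is a finite disjoint union of open subschemes of $\spec Z^+$, which we call \emph{sheets}. The same holds over $D^+$. Choose $Z_0$ having $R$ as a quotient, and take $C=Z_0^+$. By \eqref{supp} and Lemma~\ref{psi}(iii), the third arrow in \eqref{chain} is an isomorphism. The augmentation identifies $N$ with the submodule of $H^0\Psi_C(N)$ killed by the augmentation ideal, so the projectors preserve $N$. Thus for the sheets $\sigma$ over $Z_0^+$ we have $\pi_\sigma=\rho_\sigma\pi$, where the $\rho_\sigma$ are orthogonal projectors on $N$ with sum $1$. Fix $\sigma_0$ with $\rho_{\sigma_0}\ne0$. Call a sheet $\sigma$ over any $Z^+$ \emph{marked} if $\pi_\sigma=\pi_{\sigma_0}$. Since $\pi$ is surjective, exactly one sheet over $Z_0^+$ is marked.

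Consider two surjections $Z_i^+\to D^+$, possibly equal. A sheet over $Z_i^+$ restricts to a sheet over $D^+$ or to the empty set, and each sheet over $D^+$ arises exactly once. Let $\sigma_i$ be a sheet over $Z_i^+$ or the empty set, and suppose that $\sigma_1$ and $\sigma_2$ have the same restriction. They then glue to an open and closed subset over $Z_1^+\times_{D^+}Z_2^+$, so \eqref{nat} gives $\pi_{\sigma_1}=\pi_{\sigma_2}$. Since $\pi_\emptyset=0$, marked sheets have nonempty restrictions. Moreover, the set of these restrictions depends only on $D^+$. By connectedness in codimension one, each $Z^+$ has exactly one marked sheet. It is Galois invariant by \eqref{nat}, so it comes from a generic point $v_Z$ of $V$ with residue field $K(Z)$.

Remove from $V$ the closures of all its other generic points, and call the result $V^\circ$. It is separated and \'etale over $A$, of degree one over each generic point. So $V^\circ\to\spec A$ is an open immersion. Given $D$, let $w\in V$ be the image of the generic point of the distinguished sheet over $D^+$. It remains to show that $w\in V^\circ$. Let $v$ be a generic point of $V$ specializing to $w$, and choose a sheet $\sigma$ over some $Z^+$ lying above $v$. By going up, $\sigma$ contains a prime $\mathfrak P$ above $w$. An isomorphism $\kappa(\mathfrak P)\simeq K(D^+)$ over $\kappa(w)$ gives a surjection $Z^+\to D^+$ under which $\sigma$ restricts to the distinguished sheet. So $\sigma$ is marked and $v=v_Z$. Hence $w\in V^\circ$.
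\end{proof}

\section{The maximal \'etale locus}
We now deduce the theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{A}]
Let $x\notin V$ and $y=f(x)$, and shrink as in Lemma~\ref{nosection}. Choose a flat local map $\cO_{Y,y}\to A$ with $\m_yA=\m_A$, where $A$ is complete with algebraically closed residue field. Then $A$ is regular, so the fibres of this map are Cohen--Macaulay. The scheme $X_A$ is $(S_2)$ with dense \'etale locus, hence reduced. Lemma~\ref{nosection} and Theorem~\ref{locA} give $1\in\m_y\omega_f^2$ after base change to $A$. By faithful flatness, the same holds at $x$.

Let $\mathcal B\subset j_*\cO_V$ be the $\cO_X$-algebra generated by $\omega_f$. The morphism $\spec_X\mathcal B\to X$ is an isomorphism over $V$, and we have shown that its other fibres are empty. Hence $\spec_X\mathcal B=V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We induct on $t$. Localization and faithfully flat base change reduce (i) and (ii) to the case $T=\spec R$, with $R$ complete local with algebraically closed residue field. This can be done without increasing $t$ or $b$. Colimits and prime filtrations reduce further to the case where $R$ is a domain and $\mathcal F=\cO_U$.

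(i): Suppose that the largest $q$ with $H^q(\cO_U)\ne0$ exceeds $\frac{c}{c+1}t$. Let $0\le s\le c$, and let $\q$ be a prime with $\dim R/\q>s$. Then $\dim R_\q\le t-s-1$. Since $\frac{c}{c+1}(s+1)\ge s$, we have
\[q-s>\tfrac{c}{c+1}(t-s-1).\]
By induction $H^{q-s}(\cO_U)_\q=0$, so \eqref{supp} holds.

As $q>0$, the closed point of $T$ maps to some $x\notin V$. Put $y=f(x)$ and shrink as in Lemma~\ref{nosection}. Write $\widehat\cO_{Y,y}=P_0/I$ with $P_0$ complete regular local of dimension $\edim\cO_{Y,y}$. By \cite[Theorem 1.1]{AFH}, the map $P_0\to R$ factors as a flat local map $P_0\to P$ with regular closed fibre, followed by a surjection, with $P$ complete. Then $P$ is regular, so the fibres of $P_0\to P$ are Cohen--Macaulay. Put $A=P/IP$. The map $\cO_{Y,y}\to A$ is flat with $(S_2)$ fibres, and $\dim P-\dim A\le c$. Theorem~\ref{locB}, applied to $U\to V_A$, now contradicts Lemma~\ref{nosection}.

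(ii): Suppose $q>c+\frac{c}{c+1}b$. It again suffices to verify \eqref{supp}, so take $s$ and $\q$ as above. If $\q$ maps to a regular point of $Y$, localize $Y$ there and apply (i) with $c=0$, noting that $q-s>0$. Otherwise the preimage of the non-regular locus in $\spec R_\q$ has dimension at most $b-s-1$, and induction applies by the same inequality as before.

(iii): Localize $T$ at a generic point of $T\setminus U$, of height $h\ge2$. Then $H^{h-1}(\cO_U)\ne0$. So (i) gives $h-1\le\frac{c}{c+1}h$, that is, $h\le c+1$.
\end{proof}

\begin{remark}
The exponent in Theorem~\ref{A} cannot be lowered. For the map $z\mapsto z^2$ on the complex line, $\m_{f(0)}\omega_{f,0}=z\cO_{X,0}$.

Nor can the ramification divisor be replaced by its reduction. Take $X=\mathbb A^2_{\mathbb C}/\mu_3$, with $\mu_3$ acting by scalars on the coordinates $a,b$, and take $Y=\spec\mathbb C[a^3,b^3]$. The functions on $V$ with at most simple poles are spanned by the monomials $a^ib^l$ with $i,l\ge-1$ and $3\mid i+l$. These have nonnegative degree, so the algebra they generate does not contain $a^{-3}$.
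\end{remark}

\begin{remark}\label{sharp}
Theorem~\ref{B}(i) is sharp for all $c,t\ge1$, even for normal complex varieties. Put $h=c+1$ and $m=\lceil t/h\rceil$. Let $Y\subset(\mathbb A^h)^{m+1}$ be cut out by $c$ general forms that are linear in each of the vector variables $x_0,\dots,x_m$. Each $D_i=\{x_i=0\}$ is a divisor on $Y$. The complete intersection $Y$ is smooth off $\bigcup D_i$ by Bertini, and at the generic point of each $D_i$ by the Jacobian criterion. So it is normal.

Choose a rational function $g$ with polar set $D_1\cup\dots\cup D_m$, and let $X$ be the normalization of $\spec\cO(Y)[g]$. As $f$ is birational, $V$ is an open subset of $Y$ on which $g$ is regular. Hence $V=Y\setminus(D_1\cup\dots\cup D_m)$. The complement of $D_0\cap V$ in $D_0=(\mathbb A^h)^m$ has codimension $h\ge2$, so $D_0\cap V\to X$ extends to $D_0$. Take a linear subspace $T=\prod_{i=1}^m\mathbb A^{t_i}\subset D_0$ with $1\le t_i\le h$ and $\sum t_i=t$. Then $U=\prod(\mathbb A^{t_i}\setminus0)$. By the K\"unneth formula, $\cO_U$ has nonzero cohomology in degree $t-m=\lfloor ct/(c+1)\rfloor$.

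For $t=h$ this shows that (iii) is sharp. For $t=hm$ it shows that $V$ has cohomological dimension $cm$, while $\dim X=hm+1$. So (i) is also sharp for $T=X$ in these dimensions. We do not know whether it is sharp for $T=X$ in every dimension.
\end{remark}

\end{document}
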